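# P-measures in random extensions by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodulin-Nadzieja and Sobota proved that, after adding any number of random reals, the Solovay measure of a ground-model P-point is a P-measure. We give a short proof whose only calculation is one interchange of a limit and a sum. For any ultrafilter, the Solovay measure becomes countably additive on a given disjoint sequence once each term is intersected with a suitable member of the ultrafilter. For a P-point, the required pseudointersection is then a set difference.

## 1. Introduction

All ultrafilters on $\omega$ are non-principal, and $A\subseteq^*B$ means that $A\setminus B$ is finite. An ultrafilter $\mathcal U$ is a *P-point* if for every sequence $(X_n)$ in $\mathcal U$ there is $X\in\mathcal U$ with $X\subseteq^*X_n$ for all $n$.

A *P-measure* is a finitely additive probability measure $\mu$ on $\mathcal P(\omega)$, vanishing on finite sets, such that for every decreasing sequence $(D_n)$ of subsets of $\omega$ there is $D\subseteq\omega$ with
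$$D\subseteq^*D_n\ \text{ for all }n,\qquad \mu(D)=\lim_n\mu(D_n).$$

Solovay [10] showed how an ultrafilter $\mathcal U$ of the ground model $V$ induces a measure $\mu_{\mathcal U}$ in a random extension. We recall the construction in Section 2. Our purpose is to give a simpler proof of the following theorem.

**Theorem 1** (Borodulin-Nadzieja and Sobota [4, Theorem 4.15]). *Let $\mathcal U$ be a P-point in $V$, let $\kappa$ be an infinite cardinal, and let $G$ be generic over $V$ for the measure algebra $\mathbb M_\kappa$ of $2^\kappa$. Then $\mu_{\mathcal U}$ is a P-measure in $V[G]$.*

### Previous work

Mekler [7] introduced P-measures. He showed that a P-point yields a non-atomic P-measure and that consistently there are no P-measures. See also [1, 6].

Theorem 1 gives a P-measure in every random extension of a model of CH. Dow [5] obtained a P-point after adding $\aleph_2$ random reals, under the stronger ground-model hypothesis $\mathrm{CH}+\square_{\omega_1}$. Borodulin-Nadzieja, Cancino-Manríquez and Morawski [2] used Theorem 1 to obtain a model with a P-measure and no P-point. Solovay measures also appear in [3].

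The only earlier proof of Theorem 1 that I know is the original one. After constructing $\mu_{\mathcal U}$, it argues by contradiction in four steps. (The numbering is that of the arXiv version of [4].)

1. The non-existence of $(\omega,\omega)$-gaps turns a failure of the P-measure property into a failure by a fixed $\varepsilon>0$ (Lemma 3.3).
2. The names are restricted to a condition $q$ deciding $\varepsilon$, and the problem is transferred to the product algebra $\mathbb M_\kappa^\omega$ with its eventual order (Lemmas 4.5 and 4.7).
3. A diagonal element of that algebra is built along an interval partition, and an $\varepsilon/2$ argument computes its measure (Lemma 4.18).
4. Integration over $q$ gives the contradiction.

### What is new

The theorem and the measure are those of [4]. The contribution is the proof, which goes through a statement about arbitrary ultrafilters, Lemma 2 below.

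In Solovay's original setting, $\mathcal U$ is a countably complete ultrafilter on a measurable cardinal. There $\lim_{\mathcal U}$ commutes with infinite sums, and this makes $\mu_{\mathcal U}$ countably additive. For an ultrafilter on $\omega$, the limit still commutes with *dominated* sums. We observe that domination can always be arranged by discarding from each set a part that lies outside a member of $\mathcal U$.

This removes steps 1–3. The proof needs no gap lemma, restriction to a condition, product algebra or diagonal construction. It gives the exact measure directly, and it uses the P-point only after the measure theory is finished.

Two ingredients are shared with [4]: taking expectations, and considering the set of indices at which a probability is close to its $\mathcal U$-limit. Such sets are also a standard tool for ultraproducts of measures, whose relation to P-points is studied in [6].

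## 2. The Solovay measure

This section defines the object in Theorem 1, following [10] and [4]. Nothing in it is new.

Let $\lambda$ be the measure on $\mathbb M_\kappa$. For a forcing statement $\varphi$ with Boolean value $\|\varphi\|$, write $\Pr(\varphi)=\lambda(\|\varphi\|)$. Write $\mathbb E$ for the integral with respect to $\lambda$. We omit dots and checks on names.

We use the standard identification of names for reals with measurable functions on $2^\kappa$ modulo null sets [9]. A function $f$ names its value at the generic point, so that $\|f>t\|=\{x:f(x)>t\}$ for rational $t$. Sums, suprema of bounded sequences, and the Boolean values of equalities and inequalities are computed pointwise almost everywhere.

Fix an ultrafilter $\mathcal U$ on $\omega$ in $V$, and let $A$ be a name for a subset of $\omega$. The function
$$q\longmapsto\lim_{k\to\mathcal U}\lambda\big(q\wedge\|k\in A\|\big)\qquad(q\in\mathbb M_\kappa)$$
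is finitely additive and lies between $0$ and $\lambda$. It is therefore countably additive, and by the Radon–Nikodym theorem it equals $q\mapsto\int_q f_A\,d\lambda$ for some measurable $f_A\colon 2^\kappa\to[0,1]$.

If a condition $p$ forces $A=B$, then $f_A$ and $f_B$ have the same integral over every $q\le p$, so they agree almost everywhere on $p$. Hence the rule $\mu(A)=f_A$ defines a name for a function on $\mathcal P(\omega)$. This is the *Solovay measure* $\mu=\mu_{\mathcal U}$.

In the same way, if $p$ forces that $C$ is the disjoint union of $A$ and $B$, then $f_C=f_A+f_B$ almost everywhere on $p$. For $X\subseteq\omega$ in $V$, we have $f_X=1$ if $X\in\mathcal U$ and $f_X=0$ otherwise. Thus $\mu$ is forced to be a finitely additive probability measure that vanishes on finite sets and gives measure $1$ to every member of $\mathcal U$.

Taking $q=1$ in the definition gives the only other fact we need:
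$$\mathbb E\,\mu(A)=\lim_{k\to\mathcal U}\Pr(k\in A).\tag{1}$$

## 3. The proof

**Lemma 2.** *Let $\mathcal U$ be any ultrafilter on $\omega$ in $V$, and let $(A_n)\in V[G]$ be a sequence of pairwise disjoint subsets of $\omega$. There is a sequence $(X_n)\in V$ of members of $\mathcal U$ such that*
$$\mu\Big(\bigcup_n(A_n\cap X_n)\Big)=\sum_n\mu(A_n).$$

*Proof.* Work in $V$ with a sequence of names for the $A_n$. Replacing $A_n$ by $A_n\setminus\bigcup_{i<n}A_i$, we may assume that every condition forces them to be disjoint. Put $a_n=\mathbb E\,\mu(A_n)$, so that $\sum_na_n\le1$. By (1),
$$X_n=\{k:\Pr(k\in A_n)<a_n+2^{-n}\}\in\mathcal U.$$

Let $B_n=A_n\cap X_n$ and $B=\bigcup_nB_n$. Then $\Pr(k\in B_n)\le a_n+2^{-n}$ for *every* $k$, since this probability is $0$ when $k\notin X_n$. The bounds are summable, so the series $\sum_n\Pr(k\in B_n)$ converges uniformly in $k$, and its $\mathcal U$-limit may be taken term by term. By (1) and monotone convergence,
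$$\mathbb E\,\mu(B)=\lim_{k\to\mathcal U}\sum_n\Pr(k\in B_n)=\sum_n\lim_{k\to\mathcal U}\Pr(k\in B_n)=\mathbb E\sum_n\mu(B_n).$$

Finite additivity gives $\mu(B)\ge\sum_n\mu(B_n)$. The two sides have the same expectation, so they are equal almost everywhere, that is, forced to be equal. Finally, $\mu(B_n)=\mu(A_n)$ because $\mu(X_n)=1$. ∎

*Proof of Theorem 1.* In $V[G]$, let $(D_n)$ be decreasing, and put $A_n=D_{n-1}\setminus D_n$, where $D_{-1}=\omega$. Take $(X_n)$ from Lemma 2. This sequence lies in $V$, where $\mathcal U$ is a P-point, so some $X\in\mathcal U$ satisfies $X\subseteq^*X_n$ for all $n$. Let
$$D=X\setminus\bigcup_n(A_n\cap X_n).$$
Each set $D\cap A_n\subseteq X\setminus X_n$ is finite, so $D\setminus D_n=D\cap(A_0\cup\dots\cup A_n)$ is finite. Since $\mu(X)=1$,
$$\mu(D)=1-\sum_n\mu(A_n)=\lim_n\mu(D_n).\qquad∎$$

No special property of $2^\kappa$ was used, so the proof applies to the measure algebra of any probability space.

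## 4. Consequences

For completeness we derive the corollaries stated in [4].

**Corollary 3** [4]. *After adding any number of random reals to a model of CH, there is a P-measure that does not extend asymptotic density. Moreover, $\omega^*=\beta\omega\setminus\omega$ contains a non-empty nowhere dense ccc closed P-set.*

Here a *P-set* is a set contained in the interior of every $G_\delta$ set that contains it.

*Proof.* CH implies that there is a P-point [8]. Its Solovay measure $\mu$ is a P-measure by Theorem 1. The set of even numbers has measure $0$ or $1$, so $\mu$ does not extend density.

Write $A^*$ for the clopen subset of $\omega^*$ determined by $A\subseteq\omega$, and let $K=\bigcap\{A^*:\mu(A)=1\}$. By compactness, $A^*$ meets the closed set $K$ exactly when $\mu(A)>0$. In particular $K\neq\emptyset$.

A family of sets of positive measure with pairwise null intersections is countable, so $K$ is ccc. No non-empty open subset of $\omega^*$ is ccc, because every infinite subset of $\omega$ carries an uncountable almost disjoint family. Hence $K$ is nowhere dense.

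Every neighbourhood of $K$ contains some $A^*$ with $\mu(A)=1$. Since $\mu$ is a P-measure, countably many sets of measure $1$ have a pseudointersection of measure $1$. Hence $K$ is a P-set. ∎

**Remark 4 (arbitrary ultrafilters).** Apply Lemma 2 to the successive differences of an increasing sequence $(C_n)$, starting with $C_0$. It gives a set $B$ with $\mu(C_n\setminus B)=0$ for all $n$ and $\mu(B)=\lim_n\mu(C_n)$. So the Solovay measure of *every* ultrafilter has the property called AP(null) in [1]. The P-point serves only to turn these null errors into finite ones.

**Remark 5 (the converse).** Formula (1) also gives a short proof of the converse [4, Theorem 4.19]: if $\mu_{\mathcal U}$ is forced to be a P-measure, then $\mathcal U$ is a P-point in $V$.

Let $(X_n)\in V$ be a decreasing sequence in $\mathcal U$. By the maximum principle, there is a name $D$ forced to satisfy $\mu(D)=1$ and $D\subseteq^*X_n$ for all $n$. By (1), the set $X=\{k:\Pr(k\in D)>1/2\}$ belongs to $\mathcal U$. If some $X\setminus X_n$ were infinite, then by the reverse Fatou lemma $D$ would contain infinitely many of its elements with probability at least $1/2$. This contradicts $D\subseteq^*X_n$. Hence $X\subseteq^*X_n$ for all $n$.
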